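\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Harish-Chandra modules for the Lie algebra\\ of vector fields on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
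\noindent We classify the simple modules for the Lie algebra of polynomial vector fields on $\mathbb{S}^2$ in which every representation of the rotation algebra has finite multiplicity. Neither a growth condition nor an action of the algebra of functions is assumed. Apart from modules of tensor fields, whose fibre may be infinite-dimensional, there is exactly one further family, attached to pairs of antipodal points.
\end{abstract}

\section{Introduction}

In 1992 Mathieu classified the simple modules with finite-dimensional weight spaces for the Lie algebra of vector fields on a circle \cite{Ma}. Billig and Futorny extended this to a torus of any dimension \cite{BF}. The case of an affine space was settled by Xue and L\"u for bounded multiplicities \cite{XL} and by Grantcharov and Serganova in general \cite{GS}. Each of these theorems starts from a finiteness condition that involves only the Lie algebra, and each rests on a root decomposition.

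The Lie algebra $\V$ of vector fields on the sphere has no root decomposition with finite-dimensional root spaces. Billig and Nilsson \cite{BN} took it as a test case for a different approach, in which modules are required to carry a compatible action of the algebra $A$ of functions. These $A\V$-modules have since been studied on arbitrary smooth varieties \cite{BFN,BNZ,BoR,BiR}. In that theory the action of $A$ is a hypothesis, and it does not tell us what the analogue of Mathieu's theorem on the sphere should be.

The goal of this paper is to prove that analogue. The rotations of the circle are replaced by the rotations of the sphere, and we call a $\V$-module a Harish-Chandra module if it is a sum of finite-dimensional $\fr{so}_3$-modules, each with finite multiplicity. Theorem~\ref{main} lists the simple ones without repetition. One family consists of tensor fields with values in an arbitrary simple weight $\fr{gl}_2$-module with half-integral weights, and contains the tensor modules of \cite{BN}. A second family lives on the pairs of points $a,b$ with $b$ on a null line through $-a$. It takes the place of the highest weight modules on the circle. In both families, exterior powers of the natural module must be replaced by exact forms. In particular, every simple Harish-Chandra module embeds in an $A\V$-module with finite multiplicities, and its multiplicities grow polynomially.

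The main difficulty is that nothing is known in advance about the multiplicities, and no large subalgebra of $\V$ acts on the multiplicity spaces. We work with characters instead. We show that an explicit ideal of $U(\V)$ has trace zero on every module that is invariant under the antipodal map, and so annihilates every simple module. Away from the unipotent elements of the rotation group, this follows from a computation of twisted commutators. Near the identity we first bound the order of the singularity of the character. Together with the finiteness of multiplicities, this bound forces the character to be supported on finitely many orbits of configurations of points. Gelfand--Fuks cohomology then removes the contribution of each orbit.

Several ideas are borrowed. The annihilating elements are versions of the differentiators of \cite{BF}, and Proposition~\ref{embed} adapts the $A$-cover of that paper. The quadratic operators in Proposition~\ref{simple} are those of \cite{LLZ,BNZ}, and Proposition~\ref{fibres} is close to a special case of \cite{GS}. The filtration by diagonals is due to Gelfand and Fuks \cite{Fu}, and was developed for algebraic varieties by Hennion and Kapranov \cite{HK}. Our treatment of characters is modelled on Harish-Chandra's regularity theorem, in the $\D$-module form of \cite{HoK}. The proof is specific to $\mathbb{S}^2$, and we make no claim about higher spheres.

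\section{Generalities}

We work over $\C$. Let $X$ be the sphere $z^2+xy=1$, let $A=\C[X]$, $\V=\Der A$ and $U=U(\V)$. The group $K=\mathrm{SL}_2$ acts on $X$ through $\mathrm{SO}_3$. Its Lie algebra $\fr k\subset\V$ contains
\[h=x\del_x-y\del_y,\qquad e=x\del_z-2z\del_y,\]
which generate a maximal torus $T$ and a unipotent subgroup $N$. A \emph{weight} is an eigenvalue of $h$, so $K$-modules have weights in $\frac12\Z$. We write $\V_m$ for the weight spaces of $\V$. As a $K$-module, $\V$ is the sum of two copies of each simple module of highest weight $1,2,3,\dots$. The poles $p=(0,0,1)$ and $p'=-p$ are fixed by $T$, and $x,y$ are local coordinates at both. The antipodal map $\sigma$ commutes with $K$.

\begin{defi}
A $K$-module is {\bf admissible} if it is a direct sum of finite-dimensional simple modules with finite multiplicities. A {\bf Harish-Chandra module} is a $\V$-module whose restriction to $\fr k$ is admissible.
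\end{defi}

The space $\V^{\otimes m}$ is a module over $R_m=\C[X^m]$. We use the same letter for a tensor and for its product in $U$. A linear map on $\V^{\otimes m}$ is \emph{supported} on a closed subset of $X^m$ if it vanishes on $I^n\V^{\otimes m}$ for some $n$, where $I$ is the ideal of the subset. Let $J_{ij}\subset R_m$ be the ideal of the diagonal $a_i=a_j$, and put $\fr d_m=\prod_{i<j}J_{ij}$. Let $\fr c_m$ be the ideal of the tuples with $a_i=\pm a_j$ for all $i,j$.

\subsection*{Local cochains}
Let $\fr w=\Der\C[x,y]$ and $\hat{\fr w}=\Der\C[[x,y]]$. We use the following result on continuous cohomology, due to Gelfand and Fuks for $d=0$ \cite{Fu} and to Khoroshkin for general $d$ \cite{Kh}:
\begin{equation}\label{GF}
H^i(\hat{\fr w},S^d\hat{\fr w}^*)=0\quad\text{for } i\le3,\ (i,d)\ne(0,0).
\end{equation}
For standard facts on $\D$-modules we refer to \cite{HTT}.

On a smooth surface $Y$, let $\CC^{i,d}$ be the sheaf of function-valued polydifferential operators in $i$ alternating and $d$ symmetric vector fields. The sum $\CC$ over $(i,d)\neq(0,0)$ is a complex of flat left $\D_Y$-modules, graded by $i$, with the Chevalley--Eilenberg differential. Its fibres compute the cohomology in \eqref{GF}. Its cohomology sheaves are trivial connections, because a Lie algebra acts trivially on its own cohomology and the group of formal coordinate changes is connected.

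If $Y$ is affine and $E$ is the module of sections of a vector bundle on $Y^m$, then the functionals on $E$ supported on a partial diagonal $Y^r$ form the space
\begin{equation}\label{diag}
\C[Y^r]^*\otimes_{\D}\mathrm{Diff}(E,\C[Y^r]).
\end{equation}
Here $\mathrm{Diff}$ denotes differential operators followed by restriction to $Y^r$. Indeed, integration by parts identifies both spaces with functionals on normal jets.

\begin{lemma}\label{ampl}
For every right $\D_{Y^r}$-module $\M$, the complex $\M\otimes_\D\CC^{\boxtimes r}$ has no cohomology in degrees below $2r$.
\end{lemma}
\begin{proof}
The complex $\CC^{\boxtimes r}$ has flat terms and, by \eqref{GF}, no cohomology below degree $4r$. The Tor-dimension of $\D_{Y^r}$ is $2r$.
\end{proof}

For $s\in T$ let $\V^s$ be the subalgebra fixed by $s$. If $s\ne\pm1$, taking linear parts at $p$ and $p'$ maps $\V^s$ onto $\fr g_s=(\fr{gl}_2\times\fr{gl}_2)^s$. Put $\fr g_{\pm1}=0$.

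\begin{lemma}\label{finite}
If $s$ has finite order, then $H_1(\V^s,S^d\V^s)\to H_1(\fr g_s,S^d\fr g_s)$ is injective. In particular $H_1(\V,S\V)=0$.
\end{lemma}
\begin{proof}
Let $Y=X/\langle s\rangle$. Let $Y^\circ$ be the complement of the images of the poles if $s\neq\pm1$, and $Y^\circ=Y$ otherwise. A cochain is a functional on a finitely generated $\C[Y^m]$-module, where $m=i+d$. Since $\C[Y^m]^*$ is an injective module, cochains are the sections of a flasque quasi-coherent sheaf, and the same holds for cochains with a given closed support.

Let $F_r$ be the subcomplex supported on the tuples with at most $r$ distinct entries in $Y^\circ$. This filtration is finite for each $(i,d)$. By flasqueness and \eqref{diag}, the quotient $F_r/F_{r-1}$ consists of the $S_r$-invariants in
\[F_0\otimes\Gamma\big(\mathrm{Conf}_r(Y^\circ),\ \mathcal I\otimes_\D\CC^{\boxtimes r}\big),\]
where $\mathcal I$ is the sheaf associated with $\C[Y^r]^*$. The sheaves in this complex are flasque, so by Lemma~\ref{ampl} it has no cohomology below degree $2r$. Hence every class of degree one comes from $F_0$.

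For $s\ne\pm1$, the complex $F_0$ consists of the continuous cochains of $(\hat{\fr w}\times\hat{\fr w})^s$. This algebra contains the Euler field, whose eigenvalues on it are non-negative, with zero eigenspace $\fr g_s$. So $F_0$ has the same cohomology as $\fr g_s$. The case $s=\pm1$ is immediate. Dualizing gives the claim.
\end{proof}

\subsection*{Rotation-invariant fields}
Put $\varepsilon=(1-z^2)\del_z-z(x\del_x+y\del_y)$. Then $\V_0=\C[z]\varepsilon\oplus\C[z]h$ and
\[[\V_0,\V_0]=[\varepsilon,\V_0]=(1-z^2)\V_0 .\]
The quotient $\fr a=\V_0/(1-z^2)\V_0$ is the diagonal subalgebra of $\fr{gl}_2\times\fr{gl}_2$.

\begin{lemma}\label{zero}
We have $H_0(\V_0,S\V_0)=S\fr a$, and the map $H_1(\V_0,S\V_0)\to\fr a\otimes S\fr a$ is surjective.
\end{lemma}
\begin{proof}
We prove the dual statements. Let $\Sigma$ be the space of fields $\xi=(\alpha+\beta z)\varepsilon+(\gamma+\delta z)h$. It maps isomorphically onto $\fr a$. Suppose that an invariant homogeneous polynomial on $\V_0$ vanishes on $\Sigma$. Its lowest Taylor term at $\varepsilon$ vanishes on $\Sigma$ and is constant along $[\varepsilon,\V_0]$, so it is zero. Thus all invariants come from $\fr a$.

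Next let $\omega$ be a polynomial $1$-form on $\fr a$ such that $\omega_\xi(\eta)=dF_\xi([\xi,\eta])$ for a homogeneous polynomial $F$ on $\V_0$. We must show that $\omega=0$. Take $\xi\in\Sigma$, $\zeta\in\{\xi,h\}$ and $g\in\C[z]$. Then $[\xi,g\zeta]=(\alpha+\beta z)(1-z^2)g'\zeta$. The number $\omega_\xi(g\zeta)$ depends only on $g(\pm1)$ and vanishes for $g=1$, so it equals $c(\xi)\int_{-1}^1g'\,dz$ for a polynomial $c$.

The functional $\mu_\xi(b)=dF_\xi((1-z^2)b\zeta)$ depends polynomially on $\xi$, and in the $\C[z]$-module $\C[z]^*$ it satisfies
\[(\alpha+\beta z)\mu_\xi=c(\xi)\textstyle\int_{-1}^1 .\]
The integral is not a torsion element of this module. For $\alpha\ne0$, extend scalars to $\C(z)$ and substitute $\beta=-\alpha/z$. This gives $c=0$. The fields $g\xi$ and $gh$ span $\fr a$ for generic $\xi$, so $\omega=0$.
\end{proof}

\section{A class of Harish-Chandra modules}

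Recall that an $A\V$-module is a module for $A$ and for $\V$ such that $\xi(fv)=\xi(f)v+f\xi v$. Let $\fr m_p\subset A$ be the ideal of $p$ and put $\fr p=\fr m_p\V$. Call a $\fr p$-module \emph{admissible} if it is a sum of finite-dimensional weight spaces with weights in $\frac12\Z$.

For such a module $F$, let $\T(F)$ be the $\fr k$-finite part of $\Hom_{U(\fr p)}(U,F)$. Since $\V=\fr k+\fr p$, we have $\T(F)=(\C[K]\otimes F)^T$. Hence $\T(F)$ is an $A\V$-module with admissible restriction to $\fr k$. As $X=K/T$, the functor $\T$ is an equivalence onto such modules, with inverse $\M\mapsto\M/\fr m_p\M$. For a Harish-Chandra module $M$ we have
\begin{equation}\label{frob}
\Hom_\V(M,\T(F))=\Hom_{\fr p}(M,F).
\end{equation}

\subsection*{Modules on a null line}
If $W$ is a $\fr{gl}_2$-module and $B$ is a module over the Weyl algebra in $(x_1,x_2)=(x,y)$, then $\fr w$ acts on $B\otimes W$ by
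\begin{equation}\label{tens}
(f\del_b)(g\otimes w)=f\del_bg\otimes w+\sum_a(\del_af)g\otimes E_{ab}w .
\end{equation}
In particular $h$ acts on $W$ as $E_{11}-E_{22}$. We write $\Lambda^0,\Lambda^1,\Lambda^2$ for the exterior powers of the natural module, so that $B\otimes\Lambda^j$ is a module of $j$-forms.

For $\lambda\in\C^2$ let $W^+(\lambda)$ and $L^+(\lambda)$ be the simple modules for $\fr{gl}_2$ and $\fr w$ whose weights are bounded below and whose lowest weight space is a line on which $(x\del_x,y\del_y)$ acts by $\lambda$. The module $L^+(\lambda)$ is trivial only for $\lambda=0$. It is a subquotient of one of the modules
\[B^+(\mu)=\big(\C[x,y^{\pm1}]/\C[x,y]\big)\otimes W^+(\mu),\]
which have finite-dimensional weight spaces. By \cite{LLZ}, for simple $B$ and $W$ the module $B\otimes W$ is simple unless $W$ is some $\Lambda^j$, and the non-zero modules of exact forms are simple. Since $\fr w$ acts trivially on de Rham cohomology, $L^+(\lambda)$ embeds in some $B^+(\mu)$ when $\lambda\ne0$. Exchanging $x$ and $y$ defines $W^-,L^-,B^-$, with weights bounded above.

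Taylor expansion at $p'$ makes $B^\pm(\mu)$ an $A\V$-module, and $L^\pm(\lambda)$ a simple $\V$-module. They are supported on the lines
\[\ell^+=\{z=-1,\ y=0\},\qquad \ell^-=\{z=-1,\ x=0\},\]
in the sense that each vector is killed by $I(\ell^\pm)^n\V$ for large $n$.

\begin{lemma}\label{line}
Let $\lambda\neq0$, and let $l$ be the lowest weight vector of $L^+(\lambda)$. If a $T$-stable ideal $\fr b\subset A$ does not vanish on $\ell^+$, then $\fr b\V\, l\ne0$. The same holds for $L^-(\lambda)$ and $\ell^-$.
\end{lemma}
\begin{proof}
The ideal $\fr b+I(\ell^+)^n$ contains a power of $\fr m_{p'}$. So $\fr b\V\,l=0$ would give $x^m\fr w\,l=0$ for some $m$. Since $\del_xl=0$, commuting with $\del_x$ gives $\fr w\,l=0$, a contradiction.
\end{proof}

\subsection*{The classification}
Let $W$ be a $\fr{gl}_2$-module, viewed as a $\fr p$-module through linear parts at $p$, and let $L$ be a $\V$-module. When $W\otimes L$ is admissible, we write $\T(W,L)=\T(W\otimes L)$.

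Concretely, this is the $\fr k$-finite part of $(W\otimes L)[[x,y]]$. A field $\xi$ acts as $\xi^{(1)}+\xi^{(2)}$, where $\xi^{(1)}$ is given by \eqref{tens} at $p$ and $\xi^{(2)}$ is the action on $L$. These two actions commute, and both preserve $\T(W,L)$. The de Rham differential gives $\V$-homomorphisms $d:\T(\Lambda^j,L)\to\T(\Lambda^{j+1},L)$. For a rational $\mathrm{GL}_2$-module $W$, the module $\T(W,\C)$ consists of tensor fields on $X$.

\begin{thm}\label{main}
Every simple Harish-Chandra module is isomorphic to exactly one of the following modules, and all of them are simple:
\begin{enumerate}[(i)]
\item the trivial module;
\item $\T(W,\C)$, where $W\ne\Lambda^0,\Lambda^1,\Lambda^2$ is a simple $\fr{gl}_2$-module on which $h$ is diagonalizable with eigenvalues in $\frac12\Z$;
\item $\T(W^+(\mu),L^+(\lambda))$, where $\lambda\ne0$, $W^+(\mu)\ne\Lambda^0,\Lambda^1,\Lambda^2$, and $\mu_1-\mu_2+\lambda_1-\lambda_2\in\frac12\Z$;
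\item $d\,\T(\Lambda^j,L^+(\lambda))$, where $j\in\{0,1\}$ and $\lambda_1-\lambda_2\in\frac12\Z$. Here $\lambda=0$ is allowed.
\end{enumerate}
\end{thm}

The multiplicity of the $K$-module of highest weight $j$ in $\T(F)$ is at most $\sum_{|m|\le j}\dim F_m$. This gives the following consequence.

\begin{cor}
In a simple Harish-Chandra module, the multiplicity of the $K$-module of highest weight $j$ is $O(j^4)$.
\end{cor}

In the next section we deduce Theorem~\ref{main} from the following statement, whose proof occupies the rest of the paper.

\begin{thm}\label{ann}
There is an integer $n$ such that $\fr d_3^n\V^{\otimes3}$ annihilates every simple Harish-Chandra module.
\end{thm}

\section{Simple submodules}

\begin{prop}\label{fibres}
A simple admissible $\fr p$-module is either a $\fr{gl}_2$-module, or one of the modules $W^+(\mu)\otimes L^+(\lambda)$ and $W^-(\mu)\otimes L^-(\lambda)$ with $\lambda\ne0$.
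\end{prop}
\begin{proof}
We first show that each weight space of the module $F$ is killed by $(1-z^2)^n\V_m$ for $n\gg0$. Its annihilator $\fr n$ in $\fr p_m$ is a $\V_0$-submodule of finite codimension. The annihilator of $\fr p_m/\fr n$ in the Lie algebra $\C[z]\varepsilon$ is a non-zero ideal. By the identity $[\xi,g\xi]=\xi(g)\xi$, this ideal contains a non-zero $\C[z]$-submodule. The largest such submodule is stable under $\ad\varepsilon$, so it is generated by $g\varepsilon$ for a polynomial $g$ with no roots other than $\pm1$. For $\xi\in\fr p_m$ we get
\[[g\varepsilon,z\xi]-[zg\varepsilon,\xi]=g\big((1-z^2)\xi+\xi(z)\varepsilon\big)\in\fr n .\]
The image of $\xi\mapsto(1-z^2)\xi+\xi(z)\varepsilon$ contains $(1-z^2)^2\fr p_m$, which proves the claim.

Completing each $\fr p_m$ at $z=\pm1$, we see that $F$ is a simple module for $(x,y)\fr w\times\fr w$, the two factors acting at $p$ and at $p'$. The Euler field of the first factor acts locally finitely. For any $c$, its generalized eigenspaces with eigenvalues in $c+\Z_{\ge0}$ span a submodule. So it has a single eigenvalue, and the first factor acts through $\fr{gl}_2$. From now on all fields belong to the second factor, which we may assume acts non-trivially.

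The fields $\del_x$ and $\del_y$ are locally ad-nilpotent, so each is injective or locally nilpotent on $F$. Suppose that both are locally nilpotent, and let $v$ be a non-zero vector killed by both. For a monomial field $\xi$, the vector $(\del_x\del_y)^n((xy)^n\xi)v$ is a non-zero multiple of $\xi v$, and it vanishes for large $n$. Then $\fr wv=0$ and $\fr wF=0$, a contradiction.

By symmetry, assume that $\del_y$ is injective. It raises weights by one. If the weights of $F$ were not bounded below, the multiplicities would stabilize in the negative direction. Then $\bigcap_n\del_y^nF$ would be a non-zero submodule, and $\del_y$ would be bijective. As $x\del_x$ commutes with $\del_y$, it would have finitely many eigenvalues on $F$. So $x^n\del_x$ would act by zero for large $n$, contradicting the simplicity of $\fr w$.

Thus $F$ has a lowest weight space, which determines $F$ and is simple over the subalgebra of weight zero. The Euler grading shows that this subalgebra acts on it through $\fr a$. Hence $F\cong W^+(\mu)\otimes L^+(\lambda)$.
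\end{proof}

The set $\{\langle a,b\rangle=-1\}\subset X^2$ is the union of the two divisors $Z^\pm=K\cdot(\{p\}\times\ell^\pm)$. On it we have $b=-a+\nu$ with $\nu$ a null vector orthogonal to $a$, and the divisors are distinguished by the sign in $a\times\nu=\pm\sqrt{-1}\,\nu$. Hence exchanging $a$ and $b$ exchanges $Z^+$ and $Z^-$.

\begin{prop}\label{embed}
Let $M$ be a non-trivial simple Harish-Chandra module annihilated by $\fr d_3^n\V^{\otimes3}$ for some $n$. Then $M$ embeds in $\T(W,\C)$ for a simple $W$, or in $\T(W^+(\mu),L^+(\lambda))$ with $\lambda\neq0$.
\end{prop}
\begin{proof}
Let $r\ge1$ be minimal such that $\fr d_{r+1}^n\V^{\otimes(r+1)}M=0$ for some $n$. The space $Q=\fr d_r^n\V^{\otimes r}$ is ad-stable and does not kill $M$, so it kills no non-zero vector of $M$. The quotient of $\V^{\otimes(r+1)}$ by $\prod_{i\le r}J_{i,r+1}^n$ is finitely generated over $R_r$. Therefore there is a finite-dimensional $K$-submodule $E\subset\V$ with
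\begin{equation}\label{cover}
Q\otimes\V\subset\V^{\otimes r}\otimes E+\fr d_{r+1}^n\V^{\otimes(r+1)} .
\end{equation}
The space $\Hom(\V,M)$ is an $A\V$-module with $(f\varphi)(\xi)=\varphi(f\xi)$, and the action map embeds $M$ in it. Put $\M=AM$. If $\varphi\in\M$ vanishes on $E$, then \eqref{cover} gives $Q\varphi(\V)=0$, so $\varphi=0$. Thus $\M$ embeds in $\Hom(E,M)$ and is admissible.

The image of $M$ in $\M/\fr m_p\M$ is a non-zero admissible $\fr p$-module. It is finitely generated because $U=U(\fr p)U(\fr k)$, so it has a simple quotient $F$. By \eqref{frob}, $M$ embeds in $\T(F)$.

It remains to remove the case $F=W^-(\mu)\otimes L^-(\lambda)$. Then $M$ embeds in $\M'=\T(W^-(\mu),B^-(\mu'))$ for some $\mu'$. This module has a second action of $A$, coming from $B^-(\mu')$, and it is supported on $Z^-$ as an $R_2$-module. Its fibre at $p$ for the second action is an admissible $\fr p$-module, and it is supported on $\ell^+$ for the first action. By \eqref{tens}, each vector of this fibre is killed by $\fr m_p^2I(\ell^+)^m\V$ for large $m$. Repeat the previous paragraph with this fibre. By Lemma~\ref{line}, the new simple quotient is not of the form $W^-\otimes L^-$ with $L^-$ non-trivial.
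\end{proof}

\begin{prop}\label{simple}
The modules in Theorem~\ref{main} are simple and pairwise non-isomorphic. They include all simple submodules of the modules in Proposition~\ref{embed}.
\end{prop}
\begin{proof}
Let $\M=\T(W,L)$ with $W$ simple and $L=L^+(\lambda)$, and assume that $W=W^+(\mu)$ if $\lambda\neq0$. Then $\M$ is a simple $A\V$-module. Let $M\subset\M$ be a non-zero $\V$-submodule. The values at $p$ of its elements form a non-zero $\fr p$-submodule, hence all of $W\otimes L$.

A computation with \eqref{tens} shows that, under the action $\xi\mapsto\xi^{(1)}$, the space $J_{12}^3\V^{\otimes2}$ acts by zero and $J_{12}^2\V^{\otimes2}$ acts by $A$-linear operators. These operators form an $A$-module, and their values at $p$ span the operators
\begin{equation}\label{quad}
(E_{ab}-\delta_{ab})E_{cd}+(E_{cb}-\delta_{cb})E_{ad}.
\end{equation}
If all of these vanish on $W$, then $E_{12}^2=E_{21}^2=0$ and $E_{aa}^2=E_{aa}$, so $W$ is some $\Lambda^j$.

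Suppose that $\lambda\ne0$, and fix $v\in M$. For $u\in\V^{\otimes m}$, expand $uv$ into $2^m$ terms by letting each factor act as $\xi^{(1)}$ or $\xi^{(2)}$. As a function of $u$, such a term is supported on $a_i=a_j$ if the factors $i$ and $j$ have the same superscript. It is supported on $(a_i,a_j)\in Z^+$ if they have superscripts $1$ and $2$ respectively. This is clear for the value at $p$, and follows everywhere by $K$-equivariance. Let $\fr b\subset R_2$ be the ideal of the union of $Z^-$ and the diagonal. For large $n$, multiplying $u$ by $\fr b_{ij}^n$ removes all terms except those in which $i$ has superscript $1$ and $j$ has superscript $2$.

\emph{Case 1: $W$ is not an exterior power.} Choose $v\in M$ with $v(p)=w\otimes l$, where $l$ is the lowest weight vector and $w$ is not killed by all the operators \eqref{quad}. For large $n$, the space $J_{12}^2\fr b_{13}^n\fr b_{23}^n\V^{\otimes3}v\subset M$ is an $A$-submodule. It is non-zero at $p$ by Lemma~\ref{line}. If $\lambda=0$, use $J_{12}^2\V^{\otimes2}v$ instead. The largest $A$-submodule of $M$ is $\V$-stable, so $M=\M$.

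\emph{Case 2: $W=\Lambda^j$, $j\geq1$, and $M$ consists of closed forms.} Choose $v\in M$ with $v(p)=w\otimes l\neq0$. For large $n$, a tensor $\sum\xi_i\otimes\eta_i\in\fr b^n\V^{\otimes2}$ sends $v$ to $d\sum\iota_{\xi_i}\eta_i^{(2)}v$. The forms $\sum\iota_{\xi_i}\eta_i^{(2)}v$ make up an $A$-submodule, which is non-zero by Lemma~\ref{line}. If $\lambda=0$, use the forms $\iota_\xi v$ instead. Hence the $A\V$-submodule $\{\alpha: d(A\alpha)\subset M\}$ of $\T(\Lambda^{j-1},L)$ is non-zero, and $M\supset d\,\T(\Lambda^{j-1},L)$. The latter module is non-zero, since $d(f\alpha)-f\,d\alpha=df\wedge\alpha$.

This proves simplicity. A simple submodule of $\T(\Lambda^j,L)$ is either closed or isomorphic to its image under $d$. A closed submodule in degree zero consists of $\fr k$-finite vectors of $L$. If it is non-zero, then $L$ is finite-dimensional, hence trivial. This proves the last assertion.

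Finally, a power of $\fr d_3$ times $\V^{\otimes 3}$ kills the modules with $\lambda=0$, and so does a power of $J_{12}$ times $\V^{\otimes2}$. The two cases above therefore distinguish $\lambda=0$ from $\lambda\ne0$. Given an isomorphism between two non-trivial modules of the same kind, apply the arguments above to its graph. Use Case 1 if one of the modules is of type (ii) or (iii), and Case 2 otherwise. We obtain a non-zero $A\V$-submodule of $\T(W,L)\oplus\T(W',L')$ that meets both summands trivially, where $W,L$ and $W',L'$ are the data in the list. Hence $W\otimes L\cong W'\otimes L'$, and the data coincide.
\end{proof}

\section{Characters}

View $\C[K]\otimes U$ as the space of regular maps $a:K\to U$, and let $\V$ act on it by
\[(\xi\cdot a)(g)=(g^{-1}\xi)\,a(g)-a(g)\,\xi .\]
Let $P=\C[K]\otimes\Lambda\V\otimes U$ be the chain complex of this module, and put $C=H_0(P)$. This is a complex of free $\C[K]$-modules, equivariant for conjugation by $K$ and for $\sigma$. Multiplication by $-1\in K$ is an automorphism of it. We write $P_T$ and $C_T$ for the restrictions to $T$, and $P_s$ for the fibre at $s$.

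Let $M$ be a Harish-Chandra module and $f\in\C[K]$. The operator $\pi(f)=\int_Kf(g)g\,dg$, defined by the invariant integral, has finite rank on $M$. The \emph{character}
\[\Theta_M(f\otimes u)=\Tr(\pi(f)u)\]
is a $K$-invariant linear functional on $C$.

Consider the \emph{test modules} $B^+(\mu)\otimes B^+(\mu')$, on which $\V$ acts by expansion at $p$ on the first factor and at $p'$ on the second. Let $q$ be the character of $T$ of weight one. Up to a normalizing power of $q$, the weighted trace $\Tr(q^hu)$ on a test module defines a $\C[T]$-linear map $C_T\to\C((q^{1/2}))$.

Products of vector fields act on $B^+(\mu)$ by polydifferential operators. Among three fields, two must act on the same factor of a test module. Hence, for some $n$, the space $\fr d_3^n\V^{\otimes3}$ kills all test modules. Let $I\subset U$ be the two-sided ideal that it generates.

\begin{prop}\label{regular}
The module $C_T$ is torsion-free, and the traces on test modules separate its elements. Every torsion element of $C$ is killed by a power of $\mathrm{tr}^2-4$. The elements of $I$ and of $\fr c_d^{d+1}\V^{\otimes d}$ are torsion in $C$.
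\end{prop}
\begin{proof}
Filter $P_s$ by the total number of vector fields. The associated graded complex is the Koszul complex of $s^{-1}-1$, so $H_*(P_s)=H_*(\V^s,U(\V^s))$. We claim that $H_1(P_s)$ is spanned by cycles in $\V_0\otimes U(\V_0)$.

This is clear if $s$ has infinite order, and follows from Lemma~\ref{finite} if $s=\pm1$. In the remaining cases $\fr g_s$ is reductive with Cartan subalgebra $\fr a$, so $\fr a\otimes S\fr a$ maps onto
\[H_1(\fr g_s,S\fr g_s)=(\fr g_s/[\fr g_s,\fr g_s])\otimes(S\fr g_s)_{\fr g_s}.\]
The claim then follows from Lemmas~\ref{finite} and~\ref{zero}. These cycles are also cycles of $P_T$. So $H_1(P_T)\to H_1(P_s)$ is onto, and $C_T$ has no torsion at $s$.

The same filtration and Lemma~\ref{zero} give $C_T\otimes\C(T)=\C(T)\otimes S\fr a$. For $u\in U(\V_0)$, the leading coefficient of the trace is the value of $u$ on the lowest weight vector. Every character of $\fr a$ occurs in this way, so the traces separate the elements of $C_T$.

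The conjugation map $K\times T\to K$ is faithfully flat over the set $\mathrm{tr}^2\ne4$, and it pulls $C$ back to $\C[K]\otimes C_T$. This proves the second assertion. It also shows that $u\in U$ is torsion in $C$ if all its $K$-translates vanish in $C_T$, which applies to $u\in I$. Finally, a product of $d$ monomial fields has trace zero on a test module unless it has Euler degree zero, that is, unless its coefficients have total degree $d$. Hence
\begin{equation}\label{poles}
\text{tensors vanishing to order $d+1$ on $\{p,p'\}^d$ are zero in $C_T$.}
\end{equation}
This applies to $\fr c_d^{d+1}\V^{\otimes d}$.
\end{proof}

\section{Torsion at the identity}

Choose an orthonormal basis $k_a$ of $\fr k$, with coordinates $\kappa_a$. Put $\kappa=\sum\kappa_ak_a$, $\Delta=\sum\kappa_a^2$, $O=\C[\fr k]$ and $\fr m=(\kappa_1,\kappa_2,\kappa_3)$. Let $\V$ act on $O\otimes S\V$ by
\[\xi\cdot(f\otimes u)=f\otimes(\ad\xi)u+f\,[\xi,\kappa]\,u .\]
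Let $P'=O\otimes\Lambda\V\otimes S\V$ be the chain complex, let $C'=H_0(P')$, and let $Z\subset C'$ be the torsion submodule. Giving $S^d\V$ degree $d$, each $\kappa_a$ degree $-1$ and $\Lambda\V$ degree zero defines a grading preserved by the differential. A proper closed $K$-stable cone in $\fr k$ is contained in $\{\Delta=0\}$. So every element of $Z$ is killed by a power of $\Delta$.

Let $\hat O=O\otimes_{\C[\Delta]}\C[[\Delta]]$, which is the $K$-finite part of $\C[[\kappa]]$. The exponential map identifies it with $\C[K]\otimes_{\C[\mathrm{tr}]}\C[[\mathrm{tr}-2]]$. Define $\Psi:\hat O\otimes S\V\to\hat O\otimes U$ by requiring symmetrization to send $e^\kappa u$ to $e^\kappa\Psi(u)$. Explicitly,
\begin{equation}\label{dyson}
\Psi(\xi_1\cdots\xi_d)=\sum_{\tau\in S_d}\int_{1\ge t_1\ge\dots\ge t_d\ge0}(e^{-t_1\ad\kappa}\xi_{\tau1})\cdots(e^{-t_d\ad\kappa}\xi_{\tau d})\,dt .
\end{equation}
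Multiplication by $e^\kappa$ turns both of our $\V$-actions into adjoint actions, so $\Psi$ is $\V$-linear. It is a filtered isomorphism, because $(1-e^{-\ad\kappa})/\ad\kappa$ is invertible over $\hat O$. Thus
\[\hat C:=\hat O\otimes_OC'\cong\hat O\otimes_{\C[K]}C .\]
By flatness, this identifies $Z$ with the summand of the torsion of $C$ on which $\mathrm{tr}-2$ is locally nilpotent. The other summand is its translate by $-1$.

Let $Q$ be the fibre of $P'$ at $\kappa=e$. It is graded by $d$ minus the weight, and $e$ acts on it with degree $-1$. For every $\mathrm{SO}_3$-module $E$, evaluation at $e$ gives $(O/\Delta\otimes E)^K\cong E^N$. Hence we have an isomorphism of graded complexes
\begin{equation}\label{cone}
(P'/\Delta P')^K\cong Q^N .
\end{equation}

\begin{prop}\label{bound}
Every element of $Z$ is killed by a power of $\fr m$. There is a constant $c\geq0$ such that $Z$ vanishes in all degrees below $-c$.
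\end{prop}
\begin{proof}
The operators $\del_a(f\otimes u)=\del_af\otimes u+f\otimes k_au$ commute with $\V$, so $C'$ is a $\D$-module on $\fr k$. Since $\fr k\subset\V$ acts trivially on coinvariants, the differential of the $K$-action is a constant multiple of $\kappa\times\del$. Thus $C'$ is an $\mathrm{SO}_3$-equivariant $\D$-module.

Let $Z_0$ be its $\fr m$-power torsion and put $\bar C=C'/Z_0$. By Kashiwara's theorem $Z_0=\fr mZ_0$. The space $\Tor_1^O(C',O/\fr m)$ is a quotient of $H_1(\V,S\V)$, which is zero by Lemma~\ref{finite}. Hence $\Tor_1^O(\bar C,O/\fr m)=0$.

Suppose that $Z\ne Z_0$. The non-zero nilpotent elements form one orbit, with connected stabilizer in $\mathrm{SO}_3$. So over $\fr k\setminus0$ the module $Z/Z_0$ is a direct sum of copies of $O[\Delta^{-1}]/O$. Let $w$ be the section of $\bar C$ over $\fr k\setminus 0$ given by $\Delta^{-1}$ in one copy. Then $\fr m^nw\subset\bar C$ for some $n$. For a homogeneous polynomial $f$ we have
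\begin{equation}\label{euler}
\textstyle\sum_a\del_a(\kappa_afw)=(\deg f+1)fw ,
\end{equation}
so $w\in\bar C$ by descending induction. As $\Delta w=0$, the vector $\kappa w$ is a Koszul $1$-cycle. It is therefore a boundary $\kappa\times v$, and we may take $v:\fr k\to\bar C$ to be equivariant. The divergence of $\kappa\times v$ is a multiple of $\sum_ak_a\cdot v(k_a)=0$. By \eqref{euler} we get $w=0$, a contradiction. Thus $Z=Z_0$.

Multiplication by $\fr m$ lowers degrees, so it is enough to bound from below the degrees of the elements of $C'$ killed by $\fr m$. Such elements are killed by $\kappa\times\del$, so they are $K$-invariant, and they are killed by $\Delta$. By \eqref{cone} they come from $H_1(Q^N)$. The cokernel of $e$ on $Q$ has non-positive weights, hence non-negative degrees. For $\delta\le0$ we therefore have an exact sequence
\[H_2(Q)_{\delta-1}\to H_1(Q^N)_\delta\to H_1(Q)_\delta .\]
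It remains to bound the degrees of $H_1(Q)$ and $H_2(Q)$ from below.

Filtering by the total number of fields shows that $H_i(Q)$ is built from subquotients of the spaces $H_i(\V^e,S^d(\V/[e,\V]))$, where $\V^e$ is the centralizer of $e$. The algebra $\V^e$ has positive weights and $\V/[e,\V]$ has negative weights. Filtering the coefficients by weight, we see that it suffices to show that $H_1(\V^e)$ and $H_2(\V^e)$ are finite-dimensional.

In the coordinates $x$ and $s=z/x$ we have $e=\del_s$ and
\[\V^e=L_1\ltimes\C[x]\del_s,\qquad L_1=x^2\C[x]\del_x .\]
The homology of $L_1$ with coefficients in $\C$ or in $\C[x]$ is finite-dimensional in each degree \cite{FF}, \cite[\S2.3]{Fu}. The only other term is $H_0(L_1,\Lambda^2\C[x])$, and the summand $1\wedge x\C[x]$ is cyclic. Put $v_a=(a-1)!\,x^a$ for $a\ge1$. Then $x^2\del_xv_a=v_{a+1}$ and $x^3\del_xv_a=v_{a+2}/(a+1)$. The first relation makes $(-1)^av_a\wedge v_{n-a}$ independent of $a$ in the coinvariants. The second, applied to $v_1\wedge v_{n-3}$, shows that this class is zero for $n\ge5$.
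\end{proof}

Let $U_{\le d}$ denote the standard filtration of $U$. Comparing homogeneous components, we obtain:
\begin{equation}\label{order}
\text{$Z$ meets the image of $\fr m^{d+c+1}\hat O\otimes U_{\le d}$ in $\hat C$ trivially.}
\end{equation}
In particular, let $\fr n\subset\C[K]$ be the ideal of $\{\pm1\}$. If $u\in U_{\le d}$ is torsion in $C$, then it is killed by $\fr n^{d+c+1}$.

\section{Vanishing of characters}

We now make essential use of the finiteness of multiplicities. Call an ideal of $R_d$ \emph{small} if it is $K$-stable and its zero set is a finite union of closed $K$-orbits. For example, $\fr c_d$ is small.

\begin{prop}\label{local}
Let $M$ be a Harish-Chandra module. For each $d$ there is a small ideal $\fr j_d$ such that $\Theta_M(\C[K]\otimes\fr j_d\V^{\otimes d})=0$.
\end{prop}
\begin{proof}
By Proposition~\ref{regular} and \eqref{order}, the restriction of $\Theta_M(f\otimes\cdot)$ to $\fr c_d^{d+1}\V^{\otimes d}$ depends only on $f$ modulo $\fr n^{d+c+1}$. So it suffices to show, by induction on $d$, that each functional $\varphi=\Theta_M(f\otimes\cdot)$ on $\V^{\otimes d}$ is killed by a small ideal. Let $\V$ act on functionals by the Lie derivative $L$.

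\emph{Step 1: the restrictions of the functionals $L_\xi L_\eta\varphi$ to $\fr c_d^{d+3}\V^{\otimes d}$ span an admissible $K$-module.}
Moving fields cyclically under the trace, we write $(L_\xi L_\eta\varphi)(u)$ as a sum of terms $\Theta_M(f'\otimes uw)$ with $w\in\V^{\otimes2}$. For $u\in\fr c_d^{d+3}\V^{\otimes d}$, the element $uw$ is torsion in $C$. So $f'$ may be replaced by an element of a fixed finite-dimensional complement to $\fr n^{d+c+3}$. Then $\Tr(\pi(f')uw)$ is a sum of matrix coefficients $\langle v^*,uv\rangle$, where $v\in M$ and $v^*$ lies in a fixed finite-dimensional $K$-submodule $E\subset M^*$. These coefficients form a quotient of the admissible module $E\otimes M$.

\emph{Step 2: each inner product $t_{ij}=\langle a_i,a_j\rangle$ is constant on every component of the support of $\varphi$.}
Suppose that $t_{12}$ is not constant modulo a minimal prime $\fr q$ over the annihilator of $\varphi$. Let $R$ be the localization of $R_d$ at $\fr q$, and let $\mathcal N$ be the localization of $(\V^{\otimes d})^*$. In $\mathcal N$ the element $\varphi$ is non-zero and is killed by a power of $\fr q$, while every functional killed by a small ideal becomes zero. Exchanging two adjacent fields changes $\varphi$ by a term with $d-1$ fields. By induction, $\varphi$ is therefore invariant in $\mathcal N$ under the permutations that preserve $\fr q$.

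Group the indices into blocks according to the equalities $a_i=a_j$ that hold modulo $\fr q$. We may assume that the indices $1$ and $2$ lie in the first and second blocks. Write $L=\sum_\alpha L^\alpha$, where $L^\alpha$ differentiates the variables in block $\alpha$. Define $R$-linear maps
\[\Phi_{\alpha\beta}:R\otimes\V\otimes\V\to\mathcal N,\qquad r\otimes\xi\otimes\eta\mapsto rL^\alpha_\xi L^\beta_\eta\varphi ,\]
and let $\Phi$ be their sum. The blocks $\alpha,\beta$ determine a point of $X^2$ over the residue field of $R$, hence a maximal ideal $\fr m_{\alpha\beta}$ of $R\otimes R_2$. These ideals are distinct, and $\Phi_{\alpha\beta}$ is killed by $\fr m_{\alpha\beta}^n$ for some $n$.

Choose a finite-dimensional $K$-submodule $E'\subset\V\otimes\V$ whose image spans, over $R$, the finite length module
\[\textstyle\bigoplus_{\alpha,\beta}(R\otimes\V\otimes\V)/\fr m_{\alpha\beta}^n(R\otimes\V\otimes\V).\]
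Let $t\in R_2$ be the inner product. Only finitely many $K$-types occur in $\C[t]E'$, and $\varphi$ is $K$-finite. By Step 1, the space $\Phi(\C[t]E')$ is finite-dimensional over $\C$. Hence $\Phi(g(t)E')=0$ for a non-zero polynomial $g$, and so $g(t)$ kills $\Phi$. Since $t_{12}$ is not constant modulo $\fr q$, the element $g(t)$ is a unit at $\fr m_{12}$. The Chinese remainder theorem gives $\Phi_{12}=0$, that is,
\begin{equation}\label{twice}
L^1_\xi L^2_\eta\varphi=0\qquad\text{for all }\xi,\eta\in\V .
\end{equation}

Now let $\psi\in\mathcal N$ be killed by a power of $\fr q$, symmetric in the block $\alpha$, and killed by $L^\alpha$. Apply \eqref{diag} to the diagonal of this block, treating the other variables as parameters. Then $\psi$ is a cocycle of degree zero in $\M\otimes_\D\CC$ for a right $\D_X$-module $\M$. So $\psi=0$ by Lemma~\ref{ampl}. Applying this to \eqref{twice}, first with $\psi=L^2_\eta\varphi$ and then with $\psi=\varphi$, we reach a contradiction.

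\emph{Step 3.}
The algebra $R_d^K$ is finite over the subalgebra generated by the $t_{ij}$. By Step 2, $\varphi$ is killed by an ideal $\fr i\subset R_d^K$ of finite codimension. The zero set of $\fr iR_d$ contains finitely many closed orbits; let $\fr j$ be the ideal of their union. The module $E''=\V^{\otimes d}/\fr i\V^{\otimes d}$ is admissible. By Krull's theorem, $\bigcap_n\fr j^nE''$ has a closed $K$-stable support that misses all closed orbits, so it is zero. Hence $\fr j^nE''$ contains none of the $K$-types paired with $\varphi$ once $n$ is large, and $\fr j^n$ kills $\varphi$.
\end{proof}

\subsection*{The contribution of one orbit}
Let $\Omega\subset X^r$ be a closed $K$-orbit consisting of tuples of distinct points. Consider the $K$-finite functionals on $\Lambda^i\V\otimes S^d\V$ supported on the tuples whose set of entries is, up to order, a point of $\Omega$. Let $\LL$ be the product of these spaces over all $(i,d)$. When $r=1$, so that $\Omega=X$, we keep only the $\sigma$-invariant functionals. The differentials of the fibres of $P'$ at $0$ and at $e$ make $\LL$ into complexes $\LL_0$ and $\LL_e$, graded by $i$.

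\begin{lemma}\label{orbit}
We have $H^3(\LL_0)=0$ and $H^1(\LL_e)=H^2(\LL_e)=0$.
\end{lemma}
\begin{proof}
For $r=0$ the complex is $\C$ in degree zero, so let $r\ge1$. A $K$-finite functional on $\C[\Omega]$ is the invariant integral against a form of top degree. As in \eqref{diag}, $\LL$ is therefore a direct summand of $\omega_\Omega\otimes_\D\CC^{\boxtimes r}|_\Omega$, with products taken over $(i,d)$. For either differential, we may replace this by the de Rham complex of $\Omega$ with coefficients in $\CC^{\boxtimes r}|_\Omega$, placed so that top forms have degree zero.

For $\LL_0$ the coefficients have no cohomology below degree $4r$, by \eqref{GF}. For $\LL_e$, note that $e$ has no zeros on $X$. So $\ad e$ is surjective on formal vector fields at every point, with kernel isomorphic to
\[\fr l=\C[[x]]\del_x\ltimes\C[[x]]\del_s .\]
The filtration by $i+d$ is complete, and its associated graded is a Koszul complex. It shows that restriction to this kernel is a quasi-isomorphism. Thus we may replace $\CC$ by the complex of reduced cochains of a bundle of Lie algebras with fibre $\fr l$.

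The homology of $\fr l$ is computed by the chains of weight zero for $x\del_x$. In degree one these are spanned by $x\del_x$ and $\del_s$, which are the boundaries of $\del_x\wedge x^2\del_x$ and $\del_x\wedge x\del_s$ up to scalars. The only other basis chain in degree two is $x\del_x\wedge\del_s$, a multiple of the boundary of $\del_x\wedge x^2\del_x\wedge\del_s$. Hence $H^1(\fr l)=H^2(\fr l)=0$, and the coefficients have no cohomology below degree $3r$.

Since $\dim\Omega\le3$, the lemma follows for $r\ge2$. Let $r=1$. The group of formal coordinate changes preserving $\del_s$ is connected. So in both cases the cohomology sheaves of the coefficients are trivial connections, and $\sigma$ fixes their flat sections. The de Rham cohomology of $X$ lies in degrees $0$ and $2$, and $\sigma$ acts on it by $1$ and $-1$. Integration over $X$ also changes sign under $\sigma$. Therefore only $H^2_{\mathrm{dR}}(X)$ contributes to $\sigma$-invariant functionals, and it does not shift degrees. This gives vanishing below degree $4$ for $\LL_0$ and below degree $3$ for $\LL_e$.
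\end{proof}

\begin{prop}\label{vanish}
If $\Theta_M$ is $\sigma$-invariant, then it vanishes on the torsion submodule of $C$.
\end{prop}
\begin{proof}
By translation by $-1$, it suffices to treat the restriction $\theta$ of $\Theta_M$ to $Z$. We may assume that the ideals $\fr j_d$ of Proposition~\ref{local} lie in $\fr c_d^{d+1}$ and are stable under $S_d$ and $\sigma$.

\emph{Step 1: passage to $C'$.}
Let $n=d+c+1$ and $u\in\fr j_d^{n+1}\V^{\otimes d}$, viewed in $S^d\V$. By \eqref{dyson}, the restriction of $\Psi(u)$ to the line $\C h$ vanishes to order $d+1$ on $\{p,p'\}^d$. The same holds for the $K$-translates of $u$. By \eqref{poles}, the class of $u$ in $C'$ vanishes at the generic point of $\fr k$, so it lies in $Z$.

Write $\Psi(u)=u'+u''$, where $u'$ is the sum of the Taylor terms of order less than $n$ in $\kappa$. Then $u'\in O\otimes\fr j_d\V^{\otimes d}$. So the class of $u'$ lies in $Z$, and $\theta$ vanishes on all its multiples. The class of $u''$ then also lies in $Z$, and it is zero by \eqref{order}. Thus $O\otimes\fr j_d^{n+1}\V^{\otimes d}$ maps into $\ker\theta$.

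Extend $\theta$ to a functional on $C'$ that is invariant under $K$ and $\sigma$. It suffices to show that each homogeneous component $\vartheta$ of this extension vanishes on $Z$. On each $O\otimes S^d\V$, the functional $\vartheta$ is supported on finitely many closed orbits. Decompose it as $\sum_\Omega\vartheta_\Omega$ according to the orbit of the set of entries. The sum is finite for each $d$. The differential of $P'$ preserves the set of entries, so each $\vartheta_\Omega$ is again a functional on $C'$.

\emph{Step 2: local cochains on the nilpotent cone.}
Fix $\Omega$. Let $\LL(n)$ be the complex of homogeneous $K$-invariant functionals on $P'/\Delta^nP'$ of a fixed degree that satisfy the support and $\sigma$-invariance conditions defining $\LL$. We claim that $H^1(\LL(n))=0$. Filtering by powers of $\Delta$ reduces this to $n=1$.

By \eqref{cone}, $\LL(1)$ is a homogeneous component of $\LL_e/e\LL_e$. In each homogeneous component we have an exact sequence
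\[0\to\LL_e^N\to\LL_e\xrightarrow{\ e\ }\LL_e\to\LL_e/e\LL_e\to0 .\]
So it is enough that $H^1(\LL_e)$, $H^2(\LL_e)$ and $H^3(\LL_e^N)$ vanish in each component. The first two do by Lemma~\ref{orbit}. An $N$-invariant functional pairs only with chains of non-positive weight, so a homogeneous component of $\LL_e^N$ involves only finitely many $d$. Filter it by $d$. The graded pieces are direct summands of $\LL_0^N$, which is a direct summand of $\LL_0$. They have no $H^3$, again by Lemma~\ref{orbit}.

\emph{Step 3.}
Let $w\in O\otimes S\V$ represent a homogeneous element of $Z$, and write $\Delta^nw=\del v$, where $\del$ is the differential of $P'$. Using a graded $K$-stable complement to $\Delta^nO$, choose a homogeneous functional $\vartheta'$ with $\vartheta'(\Delta^n\,\cdot\,)=\vartheta_\Omega$ and with the same invariance and support as $\vartheta_\Omega$. Then $\vartheta'\circ\del$ is a $1$-cocycle in $\LL(n)$. By Step 2 it equals $\beta\circ\del$, where $\beta$ vanishes on multiples of $\Delta^n$. Hence
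\[\vartheta_\Omega(w)=\vartheta'(\del v)=\beta(\Delta^nw)=0 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ann}]
Let $M$ be simple, and let $M'$ be the direct sum of $M$ and its twist by $\sigma$. The character of $M'$ is $\sigma$-invariant. By Propositions~\ref{regular} and~\ref{vanish}, it vanishes on $\C[K]\otimes I$.

Suppose that $IM\ne0$. Take a non-zero vector $v$ in an isotypic component of $M$. By simplicity there is $u\in I$ with $uv=v$. Let $\Pi=\pi(f)$ be the projection of $M'$ onto the corresponding isotypic component. On any finite sum of isotypic components, $\Pi$ agrees with an element of $U(\fr k)$. Hence for every $m\geq1$ there is $u_m\in I$ with
\[\Tr\big((\Pi u\Pi)^m\big)=\Tr(\Pi u_m)=0 .\]
So the finite rank operator $\Pi u\Pi$ is nilpotent. But it fixes $v$, a contradiction.
\end{proof}

Theorem~\ref{main} now follows from Theorem~\ref{ann} and Propositions~\ref{embed} and~\ref{simple}.

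\end{document}
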